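\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cl}{\overline}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{The Szeg\H{o} Metric and Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Szeg\H{o} kernel $S$ of Fefferman's measure and the Barrett--Lee invariant $SK=S^{n+1}/K^n$ on weakly pseudoconvex domains. On a smoothly bounded convex domain in $\C^n$, $n\ge2$, the function $SK$ is bounded below by a dimensional constant, and it is bounded above if and only if the domain has finite type. The Szeg\H{o} and Bergman metrics are comparable on convex domains of finite type and on all pseudoconvex domains of finite type in $\C^2$, but not on all such domains in $\C^3$.
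\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the comparison between the invariant Szeg\H{o} kernel and the Bergman kernel extends beyond strongly pseudoconvex domains. Barrett and Lee \cite{BL} used the Szeg\H{o} kernel $S$ of Fefferman's boundary measure \cite{F} to define an invariant K\"ahler metric $F_S$. They compared it with the Bergman metric $F_B$ by means of the invariant function
\[
SK_\W(z)=\frac{S_\W(z,z)^{n+1}}{K_\W(z,z)^n},
\]
where $K$ is the Bergman kernel. On a strongly pseudoconvex domain they showed that $SK$ has a positive boundary limit and that $F_S\approx F_B$. They also pointed out that the definitions make sense more widely.

The density of Fefferman's measure vanishes at weakly pseudoconvex points. The known estimates for the Szeg\H{o} kernel of Euclidean surface measure \cite{NRSW,MS,CF,X} therefore do not apply. The strongly pseudoconvex theory has been developed further in \cite{BF1}, but the only weakly pseudoconvex domains that we know to have been treated are egg domains, where the kernel can be computed explicitly \cite{BF2,P}.

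Our main result is that $SK$ detects finite type:
\begin{quote}
\emph{A smoothly bounded convex domain in $\C^n$, $n\ge2$, has finite type if and only if $SK$ is bounded.}
\end{quote}
This is a property of Fefferman's measure in particular. At an extreme point of infinite type, suitable rescalings of the domain converge to a product, and their Fefferman measures tend to zero while their Bergman kernels stay bounded.

Section 2 collects the definitions and two facts about convex domains. In section 3 we prove the main result, together with a lower bound for $SK$ on convex domains that depends only on $n$. In section 4 we show that $SK\approx1$ on every pseudoconvex domain of finite type in $\C^2$. In section 5 we prove that $F_S\approx F_B$ on both classes of finite type domains, and that $F_B\le C_nF_S$ on all convex domains. We then show that the reverse inequality has no universal constant, and that the finite type results fail in $\C^3$ without convexity.

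We do not find the best lower bound for $SK$, and we do not know whether boundedness of $SK$ forces finite type on nonconvex domains in $\C^2$. Nor do we settle the Ramadanov-type question suggested by \cite{BL}: whether, for $n\ge3$, smoothness of $SK$ up to a strongly pseudoconvex boundary forces that boundary to be spherical.

\medskip
\noindent{\bf Standing assumption.} Throughout, $n\ge2$ and $\W=\{\rho<0\}\subset\C^n$ is a bounded pseudoconvex domain with $C^\infty$ boundary. When $\W$ is convex we take $\rho$ to be smooth, convex and proper on $\C^n$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$.

\section{Background}

Put
\[
J(\rho)=-\det\begin{pmatrix}0&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix},\qquad
d\nu_\rho=\frac{d\sigma_E}{|\nabla\rho|},\qquad
d\sigma_F=J(\rho)^{\frac1{n+1}}\,d\nu_\rho ,
\]
where $\sigma_E$ is Euclidean surface measure on $\p\W$. Fefferman's measure $\sigma_F$ does not depend on $\rho$. We write $\norm{f}$ for the norm in $L^2(\sigma_F)$ and set $A(\W)=\mathcal O(\W)\cap C(\cl\W)$. Define
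\begin{align*}
S(z)&=\sup\{|f(z)|^2: f\in A(\W),\ \norm f\le1\},\\
I(z,\xi)&=\sup\{|df_z(\xi)|^2: f\in A(\W),\ f(z)=0,\ \norm f\le1\}.
\end{align*}
If $S$ is locally bounded, then the closure of $A(\W)$ in $L^2(\sigma_F)$ has a reproducing kernel whose diagonal is $S$. As in \cite[section 4]{BL}, the Szeg\H{o} metric is then
\begin{equation}\label{eq:FS}
F_S(z,\xi)^2=\sum_{j,k}\frac{\p^2\log S}{\p z_j\p\bar z_k}\,\xi_j\bar\xi_k=\frac{I(z,\xi)}{S(z)}.
\end{equation}
The same formulas, with the Bergman space in place of $A(\W)$, give $K(z)=K(z,z)$ and $F_B$.

Under a biholomorphism that is smooth up to the boundary, $\sigma_F$ is multiplied by the power $2n/(n+1)$ of the modulus of the Jacobian \cite[Proposition 1]{BL}. We use this only for maps with constant Jacobian. Such maps preserve $SK$ and $F_S$.

We will use the following form of van der Corput's lemma (see \cite{CCW}). Let $u$ be a real function with bounded $C^{k+1}$ norm near a compact set. If at every point some derivative of $u$ of order at most $k$ has modulus at least $c>0$, then on that compact set
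\begin{equation}\label{eq:vdc}
\bigl|\{|u|\le t\}\bigr|\lesssim t^{1/(k+1)},\qquad 0<t\le1 .
\end{equation}

\begin{prop}\label{prop:finite}
Suppose that $\W$ is convex, or that $J(\rho)|_{\p\W}$ vanishes to finite order at every point. Then there is an $M$ such that $|f(z)|\lesssim\dist(z,\p\W)^{-M}\norm f$ for all $f\in A(\W)$. In particular $S$ is locally bounded.
\end{prop}

\begin{proof}
Let $\W$ be convex. The Cauchy--Leray formula \cite[Chapter IV]{R} reads
\[
f(z)=\frac{(n-1)!}{\pi^n}\int_{\p\W}\frac{f(\z)\,J(\rho)(\z)}{\langle\p\rho(\z),\z-z\rangle^n}\,d\nu_\rho(\z).
\]
Convexity of $\rho$ gives $2\Re\langle\p\rho(\z),\z-z\rangle\ge|\rho(z)|$. Hence
\begin{equation}\label{eq:leray}
|f(z)|\le C_n|\rho(z)|^{-n}\int_{\p\W}|f|\,J(\rho)\,d\nu_\rho ,
\end{equation}
and the Cauchy--Schwarz inequality finishes this case.

In the other case, \eqref{eq:vdc} shows that a small negative power of $J(\rho)$ is integrable on $\p\W$. By H\"older's inequality, $\int|f|^p\,d\sigma_E\lesssim\norm f^p$ for some small $p>0$. Now $|f|^p$ is subharmonic, and the Poisson kernel of $\W$ is $O(\dist(z,\p\W)^{1-2n})$.
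\end{proof}

The next statement is the part of the comparison with the Carath\'eodory metric in \cite{BL} that we need.

\begin{prop}\label{prop:mult}
If $\phi\in A(\W)$ and $|\phi|\le1$, then $F_S(z,\xi)\ge\frac12|d\phi_z(\xi)|$.
\end{prop}

\begin{proof}
Test $I(z,\xi)$ with $\frac12(\phi-\phi(z))f$, where $f$ is almost extremal for $S(z)$.
\end{proof}

\subsection{Normalized convex domains}

Call an open convex set $D\subset\C^n$ \emph{normalized} if
\[
\Bigl\{\textstyle\sum_j|w_j|<1\Bigr\}\subset D\subset\{\Re w_1<1,\dots,\Re w_n<1\}.
\]
Normalizations of this kind go back to Frankel \cite{Fr}; see also \cite{NP}.

\begin{prop}\label{prop:normal}
Let $D$ be a bounded convex domain and $z\in D$. There is a complex affine isomorphism $T$ such that $T(z)=0$ and $T(D)$ is normalized. On a normalized domain, $K(0)\approx1$ and $F_B(0,\xi)\approx|\xi|$, with constants depending only on $n$.
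\end{prop}

\begin{proof}
Assume $z=0$. Among the linear forms $\ell$ with $\Re\ell\le1$ on $D$, choose $\ell_1,\dots,\ell_n$ whose determinant has maximal modulus. By Cramer's rule every other such form is $\sum c_j\ell_j$ with $|c_j|\le1$. So $T=(\ell_1,\dots,\ell_n)$ works. The last statement holds because $K$ and $KF_B^2$ decrease when the domain grows.
\end{proof}

For a convex domain containing $0$, let $\gamma$ be its gauge (Minkowski functional). Write $B_R=\{|w|\le R\}$.

\begin{prop}\label{prop:mass}
Let $\W\ni0$ be convex and put $u=\max(\gamma,1)$. For a Borel set $E\subset\p\W$, let $\widehat E=\{tw:0\le t\le1,\ w\in E\}$. Then
\begin{equation}\label{eq:holder}
\sigma_F(E)\le C_n\Bigl(\int_E(dd^cu)^n\Bigr)^{\frac1{n+1}}\Vol(\widehat E)^{\frac n{n+1}}.
\end{equation}
If $\W$ is normalized and $R\ge1$, then
\begin{equation}\label{eq:growth}
\int_{B_R}(dd^cu)^n\le C_nR^n,\qquad \sigma_F(\p\W\cap B_R)\le C_nR^{2n}.
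\end{equation}
\end{prop}

\begin{proof}
Use $\gamma-1$ as a defining function near $\p\W$. On $\p\W$ we have $\nabla\gamma\cdot w=1$, so $\nu_\gamma(E)=2n\Vol(\widehat E)$. The part of $(dd^cu)^n$ carried by $\p\W$ is $d^c\gamma\wedge(dd^c\gamma)^{n-1}$ \cite[Chapter III]{D}, which is a constant multiple of $J(\gamma)\,d\nu_\gamma$. So \eqref{eq:holder} is H\"older's inequality.

If $\W$ is normalized, then $\gamma(w)\le\sqrt n\,|w|$. The Chern--Levine--Nirenberg inequality gives the first bound in \eqref{eq:growth}, and the second follows from \eqref{eq:holder}.
\end{proof}

\begin{rem}
The use of H\"older's inequality in \eqref{eq:holder} is modeled on the theory of affine surface area \cite{Lu}. For the analogy between that theory and Fefferman's measure see \cite{Ba}.
\end{rem}

\section{The invariant function on convex domains}

On a normalized domain we use the functions
\[
g_N(w)=\prod_{j=1}^n(1-w_j/2)^{-N}.
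\]
Since $|2-w_j|\ge\max(1,|w_j|)$ when $\Re w_j\le1$, they satisfy
\begin{equation}\label{eq:g}
g_N(0)=1,\qquad |g_N(w)|\le C_{n,N}(1+|w|)^{-N}.
\end{equation}

\begin{thm}\label{thm:lower}
There is a constant $c>0$, depending only on $n$, such that $SK_\W\ge c$ on every convex $\W\subset\C^n$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:normal} it is enough to bound $S(0)$ from below when $\W$ is normalized. Summing \eqref{eq:growth} and \eqref{eq:g} over dyadic shells gives $\norm{g_{n+1}}\le C_n$. Thus
\begin{equation}\label{eq:Slower}
S(0)\ge\norm{g_{n+1}}^{-2}\ge C_n^{-2}.\qedhere
\end{equation}
\end{proof}

For a convex domain, the type of a boundary point equals the maximal order of contact of complex lines with the boundary at that point \cite{Mc2,BS}.

\begin{prop}\label{prop:upper}
Let $\W$ be convex and let $p\in\p\W$ have finite type. For $z\in\W$ near $p$, let $\W_z$ be a normalization of $\W$ at $z$. Then
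\[
|f(w)|\le C\norm f\qquad\text{for } f\in A(\W_z),\quad \textstyle\sum_j|w_j|\le\frac12,
\]
where the norm is taken on $\p\W_z$ and $C$ does not depend on $z$. In particular $SK_\W$ is bounded near $p$.
\end{prop}

\begin{proof}
Let $m$ be the type of $p$ and put $\delta=-\rho(z)$. Let $w\mapsto z+Lw$ be the inverse of the normalizing map. We first show that
\begin{equation}\label{eq:L}
\norm L\lesssim\delta^{1/m}.
\end{equation}
Suppose that $|\xi|=1$ and that the disc $\{z+\lambda\xi:|\lambda|<t\}$ lies in $\W$. On this disc $-2\delta\le\rho\le0$, by convexity. By compactness, for $z$ near $p$ the Taylor polynomial of degree $m$ of $\lambda\mapsto\rho(z+\lambda\xi)-\rho(z)$ has a coefficient that is bounded away from zero, uniformly in $z$ and $\xi$. Hence $s^m\lesssim\delta+s^{m+1}$ for all $s\le\min(t,1)$. For small $\delta$ this forces $t\lesssim\delta^{1/m}$. Applying this to the images of the coordinate discs gives \eqref{eq:L}.

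The function $\rho_z(w)=\delta^{-1}\rho(z+Lw)$ is a convex defining function for $\W_z$. It satisfies $\rho_z(0)=-1$, and $|\rho_z|\le2$ on $\{\sum|w_j|<1\}$. By \eqref{eq:L}, its derivatives of order $m+1$ are uniformly bounded on $\cl{\W_z}$. It follows that its Taylor coefficients of order at most $m$ at $0$ are uniformly bounded. Taylor's formula then gives
\[
J(\rho_z)(w)\lesssim(1+|w|)^{m(n+1)}\qquad\text{on }\p\W_z .
\]
On $\p\W_z$ we have $\nabla\rho_z\cdot w\ge1$. So $\nu_{\rho_z}\le\nu_\gamma$, where $\gamma$ is the gauge of $\W_z$, and hence $\nu_{\rho_z}(B_R)\lesssim R^{2n}$.

If $\sum|w_j|\le\frac12$, then $\rho_z(w)\le-\frac12$. Apply \eqref{eq:leray} on $\W_z$ to $fg_N$. This gives
\[
|f(w)|^2\lesssim\norm f^2\int_{\p\W_z}|g_N|^2J(\rho_z)^{2-\frac1{n+1}}\,d\nu_{\rho_z}.
\]
For $N$ large in terms of $m$ and $n$, the integral is uniformly bounded.
\end{proof}

The converse rests on the following degeneration of Fefferman's measure.

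\begin{prop}\label{prop:product}
Let $\W_j$ be normalized convex domains whose gauges $\gamma_j$ converge to the gauge $\gamma$ of a domain $D$. Suppose that in some complex linear coordinates $D=D'\times D''$, with both factors of positive dimension. Then $SK_{\W_j}(0)\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:Slower} it suffices to show that $\norm{g_{n+1}}\to0$. The tails of this integral are uniformly small by \eqref{eq:growth} and \eqref{eq:g}. So it suffices to show that $\sigma_F(\p\W_j\cap B_R)\to0$ for each $R$.

We have $\gamma=\max(\gamma',\gamma'')$, where $\gamma'$ and $\gamma''$ are the gauges of the factors. The convergence $\gamma_j\to\gamma$ is locally uniform. For large $j$, the set $\p\W_j\cap B_R$ lies in $E=B_R\cap\{\frac12\le\gamma\le2\}$. Given $\eta>0$, split $E$ into the compact sets
\[
E_1=E\cap\{|\gamma'-\gamma''|\le\eta\},\qquad E_2=E\cap\{|\gamma'-\gamma''|\ge\eta\}.
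\]
The set $\{\gamma'=\gamma''>0\}$ has measure zero, so the volume of the cone over $E_1$ tends to $0$ with $\eta$. By \eqref{eq:holder} and \eqref{eq:growth}, $\sigma_F(\p\W_j\cap E_1)$ is small for small $\eta$, uniformly in $j$.

Near each point of $E_2$, the function $u=\max(\gamma,1)$ depends on fewer than $n$ complex variables. So $(dd^cu)^n=0$ there. The Monge--Amp\`ere operator is weakly continuous under locally uniform limits \cite[Chapter III]{D}. Hence the mass of $(dd^c\max(\gamma_j,1))^n$ on $E_2$ tends to $0$, and \eqref{eq:holder} gives $\sigma_F(\p\W_j\cap E_2)\to0$.
\end{proof}

We now produce product limits. The coordinates below are adapted to the line type as in Yu \cite{Yu}. Rescaling at a point of infinite type was used by Zimmer \cite{Z} to produce analytic discs in the boundary of a limit domain. Here we need the whole limit to split.

\begin{prop}\label{prop:infinite}
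Let $\W$ be convex and let $p$ be an extreme point of $\cl\W$ of infinite type. Then $SK_\W$ is unbounded along the inner normal at $p$.
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.} Choose affine coordinates $(z,w)\in\C^{n-1}\times\C$ with $p=0$, with the $w$-axis normal to $\p\W$, and with $d\rho(0)=-d\Im w$. The function $f(z)=\rho(z,0)$ is convex and nonnegative. By convexity, the vectors $\xi$ for which $f(\lambda\xi)=O(|\lambda|^k)$ form a complex subspace $E_k$. Since $p$ has infinite type, $V=\bigcap_kE_k$ is nonzero.

Choose a basis adapted to this flag. Then $z=(u,v)$ with $v\in V$, and there are integers $m_i$ such that $E_k$ is spanned by $V$ and the $u_i$-axes with $m_i\ge k$. The variables $u$ may be absent. Give $u_i$ and $\bar u_i$ the weight $1/m_i$, and put $\pi_\delta u=(\delta^{1/m_i}u_i)_i$.

By convexity, $0\le f(u,0)\lesssim\sum|u_i|^{m_i}$ near $0$. So the Taylor series of $f(u,0)$ has no terms of weight less than $1$, and
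\[
\delta^{-1}f(\pi_\delta u,0)\longrightarrow P(u)\qquad(\delta\to0),
\]
where $P\ge0$ is a convex polynomial of weight $1$.

The polynomial $P$ vanishes on no complex line through $0$. Indeed, the union of such lines is a subspace invariant under every $\pi_\delta$. If it were nonzero, it would contain a vector $\xi\ne0$ supported on the axes with $m_i=k$ for a single $k$. Then $\xi\in E_{k+1}$, contrary to the choice of basis.

\emph{Step 2: scales in the flat directions.} We claim that there are numbers $\delta_j\to0$, invertible linear maps $A_j$ of $V$ with $\norm{A_j}\to0$, and an open convex set $C\subset V$ containing $0$ and no complex line, such that
\begin{equation}\label{eq:flat}
\delta_j^{-1}f(0,A_jv)\longrightarrow
\begin{cases}0,& v\in C,\\ \infty,& v\notin\cl C.\end{cases}
\end{equation}

Let $C_\eps=\{v:f(0,v)<\eps\}$, and let $G_\eps=\bigcap_\theta e^{i\theta}C_\eps$ be its balanced core. The sets $G_\eps$ shrink to $\{0\}$ as $\eps\to0$, because $p$ is an extreme point. On the other hand $f(0,v)=O(|v|^N)$ for every $N$, so $\Vol(G_\eps)$ tends to $0$ more slowly than any positive power of $\eps$. Hence there are $\eps_j\to0$ and $R_j\to\infty$ with
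\[
\Vol(G_{\eps_j/R_j})\ge\tfrac12\Vol(G_{\eps_j}).
\]
Choose $A_j$ so that $A_j^{-1}C_{\eps_j}$ is normalized. Then $\norm{A_j}\to0$. The balanced convex sets $A_j^{-1}G_{\eps_j/R_j}$ lie in the unit polydisc and have volume bounded below. So they all contain a fixed ball about $0$.

For each integer $k\ge1$, the convex set $C_j^k=A_j^{-1}C_{\eps_j/k}$ contains this ball when $j$ is large. Pass to a subsequence along which $C_j^k$ converges, in the local Hausdorff sense, to a convex set $C^k$ for every $k$. The sets $C^k$ decrease with $k$. Let $C$ be the interior of their intersection. It contains the ball and lies in a product of half-planes.

If $k_j\to\infty$ slowly enough, then both $C_j^{k_j}$ and $C_j^{k_j^3}$ converge to $C$. Put $\delta_j=\eps_j/k_j^2$. The left side of \eqref{eq:flat} is less than $1/k_j$ on $C_j^{k_j^3}$ and at least $k_j$ off $C_j^{k_j}$. This proves the claim.

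\emph{Step 3: the limit.} Put $F_j(u,v)=\delta_j^{-1}f(\pi_{\delta_j}u,A_jv)$. We show that $F_j(u,v)\to P(u)$ for $v\in C$, and that $F_j(u,v)\to\infty$ for $v\notin\cl C$.

If $v\in C$, choose $t\in(0,1)$ with $v/t\in C$. Then
\[
0\le F_j(u,v)\le(1-t)F_j\bigl(\tfrac u{1-t},0\bigr)+tF_j\bigl(0,\tfrac vt\bigr).
\]
So the convex functions $F_j(\cdot,v)$ are locally bounded, and each subsequential limit $F$ satisfies $0\le F(u)\lesssim\sum|u_i|^{m_i}$. Expand $f(u,A_jv)$ in powers of $u$ and $\bar u$. After rescaling, the terms of weight greater than $1$ and the remainder tend to $0$. The terms of weight $1$ tend to $P$, since $A_jv\to0$. Thus $F-P$ is a polynomial all of whose terms have weight less than $1$. The bound on $F$ forces $F=P$.

If $v\notin\cl C$, choose $t\in(0,1)$ with $tv\notin\cl C$. The inequality
\[
F_j(0,tv)\le tF_j(u,v)+(1-t)F_j\bigl(\tfrac{-tu}{1-t},0\bigr)
\]
shows that $F_j(u,v)\to\infty$.

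Finally,
\[
\delta_j^{-1}\rho(\pi_{\delta_j}u,A_jv,\delta_jw)=F_j(u,v)-\Im w+o(1)
\]
locally uniformly. So the corresponding affine images $\W_j$ of $\W$ converge to the product
\[
D=C\times\{(u,w):\Im w>P(u)\},
\]
in the sense that their gauges about the point $o=(0,0,i)$ converge.

By Steps 1 and 2, $D$ contains no complex line. Hence the balanced cores of $\W_j$ about $o$ converge to a bounded neighborhood of $o$. The maps that normalize $\W_j$ at $o$ are therefore bounded, with bounded inverses, and a subsequence of them converges to an affine isomorphism. Proposition \ref{prop:product} now gives $SK_\W(0,0,i\delta_j)=SK_{\W_j}(o)\to\infty$ along this subsequence.
\end{proof}

\begin{thm}\label{thm:main}
A convex domain $\W\subset\C^n$ has finite type if and only if $SK_\W$ is bounded.
\end{thm}

\begin{proof}
If $\W$ has finite type, apply Proposition \ref{prop:upper} and the compactness of $\p\W$.

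Conversely, suppose that $\lambda\mapsto\rho(p_0+\lambda\xi)$ vanishes to infinite order at $0$, for some $p_0\in\p\W$ and $\xi\ne0$. Intersect $\cl\W$ with the real tangent hyperplane at $p_0$, and let $p$ be an extreme point of this compact convex set. Then $p$ is an extreme point of $\cl\W$. For $0<t\le1$, the point $q=(1-t)p+tp_0$ satisfies
\[
0\le\rho(q+t\lambda\xi)\le t\rho(p_0+\lambda\xi).
\]
So $\rho$ vanishes to infinite order at $q$ in the complex direction $\xi$. Letting $t\to0$, we see that the same holds at $p$. Proposition \ref{prop:infinite} shows that $SK_\W$ is unbounded.
\end{proof}

\section{Domains of finite type in dimension two}

In this section $\W\subset\C^2$ has type at most $m$ and need not be convex. We recall the geometry of such domains from Catlin \cite{Ca}. For $q\in\p\W$ there is a polynomial automorphism $\Phi_q$ of $\C^2$ with $\Phi_q(0)=q$ and
\[
\rho\circ\Phi_q(s,w)=\Re w+\sum_{\substack{j,k\ge1\\ j+k\le m}}a_{jk}s^j\bar s^k+O\bigl(|s|^{m+1}+|s||w|+|w|^2\bigr).
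\]
It has bounded coefficients and constant Jacobian of modulus $\approx1$, and it maps the real $w$-axis to the normal line at $q$. Put
\[
\tau_d=\min_{j,k}\Bigl(\frac d{|a_{jk}|}\Bigr)^{\frac1{j+k}},\qquad V_d=d^2\tau_d^2,\qquad Q_d=\Phi_q\{|s|<\tau_d,\ |w|<d\}.
\]
Then $\tau_d\lesssim d^{1/m}$, and $\tau_\delta\le\tau_d\le(d/\delta)^{1/2}\tau_\delta$ for $\delta\le d$.

Every point near $\p\W$ has the form $z=\Phi_q(0,-\delta)$. For a small fixed $c>0$, the set
\[
\Delta_z=\Phi_q\{|s|<c\tau_\delta,\ |w+\delta|<c\delta\}
\]
lies in $\W$. We use the following known estimates, which are uniform in $q$ and $\delta$.
\begin{itemize}
\item[(A)] $K(z)\approx V_\delta^{-1}$, and $F_B(z,\xi)\approx|\xi_1|/\tau_\delta+|\xi_2|/\delta$ in the coordinates $(s,w)$ \cite{Ca}.
\item[(B)] For $z'\in\Delta_z$, the function $K(\cdot,z')$ is smooth on $\cl\W$. It is $O(V_\delta^{-1})$ on $\cl\W$, and $O(V_d^{-1})$ on $\cl\W\setminus Q_d$ for $\delta\le d\le d_0$, where $d_0>0$ is fixed \cite{Mc1,NRSW}.
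\end{itemize}

The rescaled function $\rho_d(s,w)=d^{-1}\rho\circ\Phi_q(\tau_ds,dw)$ equals $\Re w+P_d(s)+O(d^{1/m})$, in every $C^k$ norm on bounded sets. Here $P_d$ is a polynomial of degree at most $m$ with no harmonic terms, whose largest coefficient has modulus $1$. In the same norms,
\begin{equation}\label{eq:Jd}
J(\rho_d)=\tfrac14\,\p_s\p_{\bar s}P_d+O(d^{1/m}).
\end{equation}
In particular $J(\rho)$ vanishes to finite order on $\p\W$, so Proposition \ref{prop:finite} applies. By the transformation law for $\sigma_F$, we also get
\begin{equation}\label{eq:Qd}
\sigma_F(\p\W\cap Q_d)\lesssim(d\tau_d)^{4/3}=V_d^{2/3}.
\end{equation}

\begin{prop}\label{prop:submean}
For $z$ near $\p\W$ and $f\in A(\W)$ we have $\sup_{\Delta_z}|f|^2\lesssim V_\delta^{-2/3}\norm f^2$.
\end{prop}

\begin{proof}
Assume $\norm f=1$. Work in the coordinates $(s,w)$, and put $\tau=\tau_\delta$ and $g=V_\delta^{2/3}|f|^2$. Near $0$ the domain is $\{\Re w<h(s,v)\}$, where $v=\Im w$. On the boundary define
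\[
j(s,v)=\frac{\tau^2}{\delta}\,J(\rho\circ\Phi_q).
\]
Fix a small $r>0$, independent of $z$. Since $d\sigma_F\approx J(\rho\circ\Phi_q)^{1/3}\,dA(s)\,dv$, we have
\begin{equation}\label{eq:gj}
\int_{|s|<2c\tau}\int_{|v|<r}g\,j^{1/3}\,dv\,dA(s)\lesssim\delta\tau^2 .
\end{equation}

For $|s|<2c\tau$, consider the plane domain
\[
D_s=\{w:|v|<r,\ h(s,v)-r<\Re w<h(s,v)\}.
\]
These domains satisfy a uniform exterior disc condition. By the usual barrier argument, the harmonic measure of $D_s$ at a point $w_0$ with $|w_0+\delta|<c\delta$ has density $O(\delta/(\delta^2+v^2))$ on the side $\Re w=h$. Its density on the other three sides is $O(\delta)$.

On those three sides, Proposition \ref{prop:finite} gives $\log g\lesssim1+|\log(h-\Re w)|$, which is uniformly integrable. On the first side we use the inequality $\log g\le gj^{1/3}+\frac13\log^+(1/j)$. As $\log g$ is subharmonic in $w$, we obtain
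\begin{equation}\label{eq:slice}
\log g(s,w_0)\le C+C\int_{|v|<r}\Bigl(gj^{1/3}+\log^+\frac1j\Bigr)\frac{\delta\,dv}{\delta^2+v^2}.
\end{equation}

Let $|s_0|<c\tau$, and average \eqref{eq:slice} over the disc $|s-s_0|<c\tau$. The average of the left side is at least $\log g(s_0,w_0)$. The term $gj^{1/3}$ contributes $O(1)$, by \eqref{eq:gj}.

For the remaining term, fix $v$ and put $d=\delta+|v|$. At corresponding boundary points,
\[
j=\frac{\tau^2d}{\tau_d^2\,\delta}\,J(\rho_d)\ge J(\rho_d).
\]
Regard the right side as a function of $s/\tau_d$. If $r$ and $\delta$ are small, then by \eqref{eq:Jd} this function satisfies the hypotheses of \eqref{eq:vdc} on the unit disc, uniformly, with $k=m-2$. In the variable $s/\tau_d$ we are averaging over a disc of radius at least $c(\delta/d)^{1/2}$. So the fraction of that disc on which $j\le t$ is $O\bigl((d/\delta)\,t^{1/(m-1)}\bigr)$. The average of $\log^+(1/j)$ is therefore $O(1+\log(d/\delta))$.

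Finally,
\[
\int_{\mathbb R}\Bigl(1+\log\Bigl(1+\frac{|v|}\delta\Bigr)\Bigr)\frac{\delta\,dv}{\delta^2+v^2}
\]
is a finite constant. Hence $g(s_0,w_0)\lesssim1$.
\end{proof}

\begin{thm}\label{thm:dim2}
If $\W\subset\C^2$ has finite type, then $SK_\W\approx1$ on $\W$.
\end{thm}

\begin{proof}
It is enough to consider $z$ near $\p\W$. Proposition \ref{prop:submean} and (A) give $S(z)\lesssim K(z)^{2/3}$.

For the reverse inequality take $f=K(\cdot,z)/K(z)$, which lies in $A(\W)$ and has $f(z)=1$. We have $V_{2d}\ge4V_d$. So (A), (B) and \eqref{eq:Qd} give
\[
\norm f^2\lesssim V_\delta^2\Bigl(1+\sum_{i\ge0,\ 2^i\delta\le d_0}V_{2^i\delta}^{-4/3}\Bigr)\lesssim V_\delta^{2/3}.
\]
Hence $S(z)\gtrsim V_\delta^{-2/3}\approx K(z)^{2/3}$.
\end{proof}

\section{Comparison with the Bergman metric}

\begin{thm}\label{thm:metric}
\begin{enumerate}
\item[(a)] There is a constant $C_n$ such that $F_B\le C_nF_S$ on every convex $\W\subset\C^n$.
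\item[(b)] Suppose that $\W$ has finite type, and that either $\W$ is convex or $n=2$. Then $F_S\approx F_B$ on $T\W$.
\end{enumerate}
\end{thm}

\begin{proof}
On a normalized domain, apply Proposition \ref{prop:mult} to the functions $1/(2-w_j)$. This gives $F_S(0,\xi)\ge\frac18\max_j|\xi_j|$. Now (a) follows from Proposition \ref{prop:normal}.

For (b) we need only consider points near the boundary, since both metrics are continuous and positive definite. Let $\W$ be convex of finite type. Proposition \ref{prop:upper} and the Cauchy estimates give $I(0,\xi)\lesssim|\xi|^2$ on $\W_z$. With \eqref{eq:FS} and \eqref{eq:Slower}, this yields $F_S\lesssim F_B$.

Now let $n=2$. Proposition \ref{prop:submean}, the Cauchy estimates on $\Delta_z$ and (A) give $I(z,\xi)\lesssim K(z)^{2/3}F_B(z,\xi)^2$. So $F_S\lesssim F_B$ by Theorem \ref{thm:dim2}.

For the reverse inequality, let $k(\z)$ be the derivative of $K(\z,z)$ with respect to $\bar z$ in the direction $\bar\xi$. Put
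\[
\phi=k-\frac{k(z)}{K(z)}K(\cdot,z)\in A(\W).
\]
Then $d\phi_z(\xi)=K(z)F_B(z,\xi)^2$. By (A), (B) and the Cauchy estimates on $\Delta_z$, we have $|\phi|\lesssim K(z)F_B(z,\xi)$ on $\cl\W$. Proposition \ref{prop:mult} gives $F_B\lesssim F_S$.
\end{proof}

\begin{rem}
It follows from (a) that the Szeg\H{o} metric of every convex $\W$ is complete, since its Bergman metric is.
\end{rem}

Barrett and Lee used annuli to show that neither inequality between $F_S$ and $F_B$ has a universal constant. By Theorem \ref{thm:metric}(a), convexity restores one of the two. It does not restore the other.

\begin{thm}\label{thm:nouniv}
For every $n\ge2$ and every $M$, there is a strongly convex domain $\W\subset\C^n$ with real-analytic boundary such that $F_S(z,\xi)>M\,F_B(z,\xi)$ for some $(z,\xi)$.
\end{thm}

\begin{proof}
Fix $0<\eps<\frac14$. Put $\ell(z)=\frac1n\sum z_j$ and $N(z)^2=(1+\eps)|\ell(z)|^2+\eps|z|^2/n$. For large even $p$ let
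\[
\W_p=\Bigl\{\textstyle\sum_j|z_j|^p+N(z)^p<1\Bigr\}.
\]
These domains are circular, strongly convex and real-analytic. They lie between two fixed polydiscs, so $F_B(0,e_1)\le C_n$.

As $p\to\infty$, their gauges converge to $\max(|z_1|,\dots,|z_n|,N)$. The convergence is locally in $C^2$ away from the closed cone $Z$, of measure zero, on which the maximum is attained more than once. By Proposition \ref{prop:mass}, a thin conic neighborhood of $Z$ carries uniformly little Fefferman measure. The faces $|z_j|=1$ of the limit domain are Levi flat. Hence the Fefferman measures of $\p\W_p$ converge weakly to the Fefferman measure of the cap
\[
\Gamma=\{N=1,\ \max_j|z_j|<1\}.
\]
This measure is nonzero, because $\Gamma$ is nonempty and strongly convex.

On $\Gamma$ we have $|\ell|^2\ge1-2\eps$, and so
\[
|z_1-z_2|^2\le2\bigl(|z|^2-n|\ell|^2\bigr)\le4n\eps .
\]
Since $\W_p$ is circular, $S(0)=1/\sigma_F(\p\W_p)$. Testing $I(0,e_1)$ with $z_1-z_2$ gives
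\[
\liminf_{p\to\infty}F_S^{\W_p}(0,e_1)^2\ge\frac1{4n\eps}.
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

Our last example shows that finite type alone is not enough in dimension three. It is a bounded form of the domain on which Herbort \cite{He} found logarithmic growth of the Bergman kernel.

\begin{thm}\label{thm:herbort}
Let
\[
\W=\{|w|^2+|z_1|^6+|z_2|^6+|z_1z_2|^2<1\}\subset\C^3,
\]
a pseudoconvex domain of finite type with real-analytic boundary. At the points $a=(0,0,t)$, as $\delta=1-t^2\to0^+$,
\[
SK_\W(a)\approx\log^3\frac1\delta,\qquad \frac{F_B(a,e_1)^2}{F_S(a,e_1)^2}\approx\log\frac1\delta .
\]
\end{thm}

\begin{proof}
The function $J(\rho)$ is real-analytic and not identically zero on the connected boundary, so Proposition \ref{prop:finite} applies. Put $x=|z_1|^2$, $y=|z_2|^2$, $P=x^3+y^3+xy$ and $\rho=|w|^2+P-1$. Then $d\nu_\rho$ is a constant multiple of $dx\,dy$ times the angular measure.

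The complex Hessian of $P$ has determinant $9x^3+9y^3+81x^2y^2$. The function $J(\rho)$ is $|w|^2$ times this determinant, plus a nonnegative polynomial in $x,y$ with no terms of degree less than $4$. Thus on $\p\W$,
\[
(1-P)(x+y)^3\lesssim J(\rho)\lesssim(x+y)^3 .
\]

For $k\ge2$, the set $\{P\le1/k\}$ is comparable to $\{x,y\le k^{-1/3},\ xy\le1/k\}$. We integrate over this set for lower bounds, and use $(1-P)^k\le e^{-kP}$ for upper bounds. For fixed $\alpha,\beta\ge0$ this gives
\[
\int_{P<1}x^\alpha(x+y)^\beta(1-P)^k\,dx\,dy\approx
\begin{cases}k^{-1}\log k,&\alpha=\beta=0,\\ k^{-1-(\alpha+\beta)/3},&\alpha+\beta>0.\end{cases}
\]
Writing $\norm{\cdot}_B$ for the Bergman norm, we find
\begin{align*}
\norm{w^k}^2&\approx k^{-5/4},&\norm{z_1w^k}^2&\approx k^{-5/4-1/3},\\
\norm{w^k}_B^2&\approx k^{-2}\log k,&\norm{z_1w^k}_B^2&\approx k^{-2-1/3}.
\end{align*}

The monomials form an orthogonal basis of both spaces. So
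\[
S(a)=\sum_k\frac{t^{2k}}{\norm{w^k}^2},\qquad I(a,e_1)=\sum_k\frac{t^{2k}}{\norm{z_1w^k}^2},
\]
and the same formulas hold for the Bergman space. Summing, we obtain
\begin{align*}
S(a)&\approx\delta^{-9/4},&F_S(a,e_1)^2&\approx\delta^{-1/3},\\
K(a)&\approx\frac{\delta^{-3}}{\log(1/\delta)},&F_B(a,e_1)^2&\approx\delta^{-1/3}\log\frac1\delta .
\end{align*}
Since $SK=S^4/K^3$, the theorem follows.
\end{proof}

\end{document}
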